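\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{result}{Result}
\newcommand{\half}{\frac12}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cH}{{\cal H}}
\newcommand{\detp}{{\det}'}
\newcommand{\Prob}{{\mathrm{Prob}}}
\begin{document}

\title[Susy Breaking: Exact Ward Identity and Instanton]{Supersymmetry
Breaking in Disordered Elastic Manifolds: Exact Ward Identity and
Instanton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ground state of an $N$-component elastic manifold in a
Gaussian random potential. Supersymmetry predicts that it is Gaussian,
and functional renormalization that this remains true up to the Larkin
length, where a cusp appears. We determine the breaking of
supersymmetry without a loop expansion. For any finite lattice, any
$N$ and any disorder strength, we prove that one positive measure
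gives the violation of the supersymmetric Ward identity, the cusp, and
the low-temperature distribution of two replicas. We then calculate
this measure for smooth disorder of small strength $g$. It is of order
$\rme^{-I/g}$, where $I$ is the action of the $\phi^4$ instanton, and
we obtain its exact prefactor. This yields the cusp, the probability
of multiple minima, and the leading correction to the full
distribution of the ground state. For $N=1$ we prove that the exponent
persists in infinite volume. Supersymmetry is thus already broken
before the Larkin length.
\end{abstract}

\section{Introduction}
For an elastic manifold in a random potential, zero-temperature
perturbation theory can be summed to all orders, and the sum is
wrong. It describes a Gaussian field, a result known as dimensional
reduction (DR) \cite{EL}. Parisi and Sourlas \cite{PS} traced DR to a
supersymmetry. This symmetry arises when the ground state is replaced
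by a sum over all stationary points, each counted with the sign of its
Hessian determinant. Wiese \cite{W} applied the functional
renormalization group (FRG) to several copies of this theory, and
found that supersymmetry breaks when the renormalized disorder
acquires a cusp. He concluded that this breaking, the cusp and
replica-symmetry breaking (RSB) all express the existence of multiple
minima. His analysis is perturbative, it needs a prescription for
ambiguous diagrams, and its link to RSB is made at $N=\infty$. It also
places the breaking at a sharp scale, the Larkin length. Our aim is a
non-perturbative treatment at finite $N$.

We take a finite connected lattice with $\Omega$ sites $x$, a
displacement $u_x\in\mathbb{R}^N$, and the energy
\begin{equation}\label{H}\fl
\cH_j[u]=\half\, u\cdot Ku+\sum_x V_x(u_x)-j\cdot u\ ,\qquad
K=-\nabla^2+m^2\ ,\qquad G=K^{-1}\ ,
\end{equation}
with $m>0$. The disorder is centred and Gaussian,
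\begin{equation}\label{R}
\overline{V_x(u)V_{x'}(u')}=\delta_{xx'}R(u-u')\ ,\qquad
\Delta(u):=-\partial_1^2R(u)\ .
\end{equation}
We suppose that $R$ is rotation invariant, and that it is the Fourier
transform of a non-zero function $\hat R\ge0$ with $\int\hat
R(k)\,k^2(1+|k|^\alpha)\,\rmd^Nk<\infty$ for some $0<\alpha\le1$. Only
differences of $V$ enter, so $R$ is needed only up to a constant. This
covers random-bond and random-field disorder, with $\Delta$ either
smooth or cusped.

Section \ref{s:pert} recalls what is known. In section \ref{s:ward} we
derive the exact anomalous Ward identity. In section \ref{s:inst} we
evaluate it for weak smooth disorder, where DR holds to all orders, and
find the amplitude of the breaking. Section \ref{s:large} treats large
systems, and section \ref{s:rsb} the relation to RSB. The three
numbered results are proved. The continuum formulas at the end of
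section \ref{s:large} are derived by the usual instanton calculus, and
we do not prove the exchange of limits that they involve.

\section{The perturbative treatment}\label{s:pert}
The shift $u\to u+Gj$ removes the source from (\ref{H}) and translates
the disorder, whose law does not change. This is the statistical tilt
symmetry: the field $u-Gj$ is a stationary function of $j$. The
ground-state energy is concave in $j$, hence differentiable almost
everywhere. By tilt symmetry the ground state is therefore almost
surely unique at any given $j$.

According to supersymmetry, the ground state at $j=0$ is centred and
Gaussian, with covariance $\Delta(0)G^2$. Equivalently, for every
vector $e$ and every test function $\varphi$,
\begin{equation}\label{susy}
\overline{\varphi(y)\,u}=\Delta(0)\,G^2e\;\overline{\varphi'(y)}\ ,
\qquad y:=e\cdot u\ .
\end{equation}
We call (\ref{susy}) the Ward identity.

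The FRG \cite{F,BF} follows the renormalized force correlator
$\Delta_m(w)$, which is an observable \cite{LD,MLW}. On a periodic
lattice, choose $e_x=m^2(1,0,\dots,0)$ and $j=we$. Then
\begin{equation}\label{Dm}
\Delta_m(w)=\Omega^{-1}\,\overline{y(w)\,y(0)}^{\,\mathrm c}\ ,
\end{equation}
and (\ref{susy}) implies $\Delta_m(0)=\Delta(0)$. For smooth disorder,
the coupling $g=\partial_1^4R(0)$ is renormalized at one loop to
\begin{equation}\label{flow}
\frac1{g_m}=\frac1g-\frac{N+8}3\,I_2\ ,\qquad
I_2=\int\frac{\rmd^dk}{(2\pi)^d}\frac1{(k^2+m^2)^2}\ .
\end{equation}
It diverges when $1/m$ reaches the Larkin length. Before that point,
perturbation theory gives neither a cusp nor a correction to
(\ref{susy}). If $\Delta$ has a cusp, one finds for $N=1$
\begin{equation}\label{anom}
\Delta_m(0)=\Delta(0)-\Delta'(0^+)^2I_2+\dots
\end{equation}
In \cite{W} this term comes from a fermion loop, after an
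infinitesimal shift of the disorder seen by the fermions.

Much has been added since, see \cite{Rev} for a review. The cusp is
the second moment of the jumps, or shocks, of the ground state
\cite{BBM,LW}. Le Doussal \cite{LD}, building on \cite{BLD}, related
shocks to thermal droplets for $d=0$, and for higher $d$ within a
droplet scenario. At $N=\infty$, low-temperature RSB and an
exponentially large mean number of stationary points both set in at
the Larkin length \cite{MP,LMW,BABM,BAK}. For $d<4$ the roughness is
now proved to be smaller than DR predicts \cite{DEHP,DEP}.

The work closest to section \ref{s:inst} is that of Fyodorov, Le
Doussal, Rosso and Texier \cite{FLRT}. For $d=N=1$ they obtained the
mean number of stationary points, including its instanton asymptotics
at weak disorder. Instantons have also been proposed as the cause of
the failure of DR in the random-field Ising model \cite{Par,Dot}. The
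instanton we shall meet is familiar from Lifshitz tails \cite{ZL,Cardy}
and from large orders of $\phi^4$ theory \cite{Lip}. To our knowledge,
its effect on the ground state of a manifold and on the cusp has not
been calculated.

\section{The Ward Identity and its Breaking}\label{s:ward}
Define
\begin{equation}\label{h}
h(v):=\nabla R(v)+\Delta(0)\,v=\int\hat R(k)\,k\,[k\cdot v-\sin(k\cdot v)]
\,\rmd^Nk\ ,
\end{equation}
and let $h$ act site by site. We have $|h(v)|\le
C\min(|v|,|v|^{1+\alpha})$, and $v\cdot h(v)>0$ for $v\ne0$. Brackets
denote the Gibbs average at temperature $T$, over two independent
replicas $u,u'$ in the same disorder. We write $v=u-u'$ and $y'=e\cdot
u'$. Unless stated otherwise, $j=0$.

\begin{result}\label{r1}
There is a symmetric positive measure $\nu$ on the pairs $u\ne u'$,
with $\int v^2\,\rmd\nu\le2N\,{\mathrm{tr}}\,G$, which has the
following three properties.

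\noindent{\rm(a)} If $F$ is continuous, grows at most polynomially, and
vanishes for small $|v|$, then
\begin{equation}\label{drop}
\lim_{T\to0}\frac1T\,\overline{\langle F(u,u')\rangle}=\int F\,\rmd\nu\ .
\end{equation}
{\rm(b)} Let the source $j=te$ increase with $t$, and let $y(t)$ be the
value of $y$ in the ground state. Its jumps, from $u'+Gj$ to $u+Gj$,
have mean density $(e\cdot v)_+\,\rmd\nu$ per unit $t$. The cusp is
\begin{equation}\label{cusp}
\lim_{t\to0^+}\frac1t\,\overline{[y(t)-y(0)]^2}
=\half\int|e\cdot v|^3\,\rmd\nu\ .
\end{equation}
{\rm(c)} If $\varphi'$ is bounded and continuous, the ground state obeys
\begin{equation}\label{ward}
\overline{\varphi(y)\,u}-\Delta(0)\,G^2e\;\overline{\varphi'(y)}
=-\half\int[\varphi(y)-\varphi(y')]\,Gh(v)\,\rmd\nu\ .
\end{equation}
\end{result}

We first fix a bound used throughout. Let $\|V\|_k$ be the supremum of
$|\nabla^lV_x(u)|(1+|u|)^{-1/2}$ over $x$, $u$ and $1\le l\le k$. Since
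$\nabla V$ is stationary and Gaussian with continuous paths, $\|V\|_1$
is finite and has Gaussian tails \cite{AT}. For bounded $j$, all
stationary points lie in the ball of radius
\begin{equation}\label{rad}
\varrho=C(1+\|V\|_1^2)\ ,
\end{equation}
and outside this ball $\cH_j[u]\ge\cH_j[0]+m^2u^2/4$. All moments of
$\varrho$ are finite, which justifies the integrations by parts below.

\step{Finite temperature} Differentiating the tilt symmetry with
respect to $j$ gives
\begin{equation}\label{sts}
\frac1{2T}\,\overline{\langle[\varphi(y)-\varphi(y')]\,v\rangle}
=Ge\;\overline{\langle\varphi'(y)\rangle}\ .
\end{equation}
In particular $\overline{\langle v^2\rangle}=2TN\,{\mathrm{tr}}\,G$.
Integration by parts in $u$ gives $\langle\varphi(y)(Ku+\nabla
V)\rangle=Te\langle\varphi'(y)\rangle$. Gaussian integration by parts
in $V$, with $\nabla R(0)=0$, gives
\begin{equation}\fl
\overline{\langle\varphi(y)\nabla V_x(u_x)\rangle}
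=\frac1T\,\overline{\langle\varphi(y)\nabla R(v_x)\rangle}
=\frac1{2T}\,\overline{\langle[\varphi(y)-\varphi(y')]\nabla R(v_x)\rangle}\ .
\end{equation}
Insert $\nabla R(v)=h(v)-\Delta(0)v$ and use (\ref{sts}). The outcome is
\begin{equation}\label{wardT}\fl
\overline{\langle\varphi(y)u\rangle}
=[TG+\Delta(0)G^2]\,e\;\overline{\langle\varphi'(y)\rangle}
-\frac1{2T}\,\overline{\langle[\varphi(y)-\varphi(y')]\,Gh(v)\rangle}\ .
\end{equation}
These steps are standard. What has to be shown is that the last term
converges to an integral over shocks.

\step{At most two ground states} Almost surely, there is no $t$ at
which $\cH_{te}$ has three minimizers. To see this, expand
$\sum_xV_x(u_x)=\sum_k\xi_kb_k(u)$ in independent standard Gaussians
$\xi_k$. Take three distinct configurations $u^a$, and real numbers
$c_a$, not all zero, with $\sum_ac_a=0$. Then
\begin{equation}
\sum_k\Big[\sum_ac_ab_k(u^a)\Big]^2
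=\sum_x\int\hat R(q)\Big|\sum_ac_a\rme^{\rmi q\cdot u^a_x}\Big|^2\rmd^Nq>0\ .
\end{equation}
Indeed, the right-hand side vanishes only if
$\sum_ac_a\delta_{u^a_x}=0$ for all $x$, and then two configurations
coincide. Hence for some pair $k,l$ the three points
$(b_k(u^a),b_l(u^a))$ are not collinear.

Fix all coefficients except $\xi_k$ and $\xi_l$. Minus the ground-state
energy is a convex function of $(t,\xi_k,\xi_l)$. If the $u^a$ are all
minimizers, its subdifferential has dimension at least two. For a
convex function on $\mathbb{R}^3$, such points form a countably
1-rectifiable set \cite{AAC}. Its projection on the $(\xi_k,\xi_l)$
plane has zero area, and there are only countably many pairs $k,l$.

\step{The limit $T\to0$} Let $F$ be as in (a) and symmetric. Suppose
first that it vanishes for $|y-y'|<\delta$. By tilt symmetry,
\begin{equation}\label{tavg}
\frac1T\,\overline{\langle F\rangle}
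=\overline{\frac1T\int_0^1\rmd t\,
\langle F(u-tGe,u'-tGe)\rangle_{j=te}}\ .
\end{equation}
Fix the disorder. The function $y(t)$ is non-decreasing, so it has
finitely many jumps of size at least $\delta$. Away from these, the
integrand is exponentially small in $1/T$.

At such a jump $t_i$ there are exactly two minimizers $u^\pm$, with
$y^+>y^-$. Surround them by small balls, and $t_i$ by a small
interval. Let $p_\pm(t)$ be the relative Gibbs weights of the balls,
and $\bar y_\pm(t)$ the mean of $y$ in each. Then
\begin{equation}
\frac{\rmd p_+}{\rmd t}=\frac1T\,p_+p_-\,(\bar y_+-\bar y_-)\ .
\end{equation}
As $T\to0$, $p_+$ passes from 0 to 1 across the interval. Shrinking
the balls after this limit, we get $T^{-1}\int p_+p_-\,\rmd
t\to1/(y^+-y^-)$. The integral in (\ref{tavg}) therefore tends to
\begin{equation}\label{sumj}
\sum_{0<t_i<1}\frac{2}{y_i^+-y_i^-}\,F(u_i^+-t_iGe,u_i^--t_iGe)\ .
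\end{equation}
The disorder average may be taken by dominated convergence. Inside the
ball (\ref{rad}), $|F|$ is at most a power of $\varrho$ times
$(y-y')^2/\delta^2$, and
\begin{equation}
\frac1{2T}\int_0^1\langle(y-y')^2\rangle_{te}\,\rmd t
=\langle y\rangle_{e}-\langle y\rangle_0\le C\varrho\ .
\end{equation}
Outside the ball, the Gaussian tail of the Gibbs weight compensates the
factor $1/T$.

A partition of unity writes any $F$ in (a) as a sum of such functions,
one for each coordinate vector $e$. This defines $\nu$ and proves (a).
The bound on $\int v^2\rmd\nu$ follows from (\ref{sts}). Comparing
(\ref{drop}) with (\ref{sumj}) for general $e$ gives the density of
jumps in (b).

For (\ref{cusp}), cut $[0,1]$ into equal intervals of length $t$. As
$t\to0$, the sum of the squared increments of $y$ tends to the sum of
its squared jumps. It is bounded by $[y(1)-y(0)]^2$, and all increments
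have the same law. This proves (\ref{cusp}) for integer $1/t$, and
monotonicity extends it to all $t$.

Finally, the region $|v|<\delta$ contributes at most
$C\delta^\alpha\,\overline{\langle v^2\rangle}/T=O(\delta^\alpha)$ to
the last term of (\ref{wardT}). Letting $T\to0$ and then $\delta\to0$
proves (c). \hfill$\square$

\medskip
Let us draw some consequences. For the force $f=Ku$, the choice
$\varphi(y)=y$ gives
\begin{eqnarray}\label{ff}
\overline{f f^{\mathsf T}}&=&\Delta(0)\,{\bf 1}
-\half\int h(v)\,(Kv)^{\mathsf T}\,\rmd\nu\ ,\\
\label{trace}
\overline{u\cdot Ku}&=&N\Delta(0)\,{\mathrm{tr}}\,G
-\half\int v\cdot h(v)\,\rmd\nu\ .
\end{eqnarray}
The last integrand is positive. Three statements are therefore
equivalent to $\nu=0$: DR gives the 2-point function, DR gives the whole
distribution, and there is no cusp in any direction.

Now take $N=1$ and a periodic lattice. The pointwise maximum and
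minimum of two ground states are again ground states. Consequently each
$u_x(w)$ is non-decreasing, and shocks move all sites forward. Let
$\rho(\rmd J)$ be the mean number of jumps of size $J$ of a given site,
per unit $w$. With $e$ as in (\ref{Dm}), equation (\ref{ward}) becomes
\begin{equation}\label{sumrule}
\Delta(0)-\Delta_m(0)=\int\rho(\rmd J)\int_0^J[\Delta(0)-\Delta(u)]\,\rmd u\ .
\end{equation}
This sum rule is the exact form of (\ref{anom}). As a check, take
$\Delta(0)-\Delta(u)\simeq\sigma|u|$. At first order in the disorder,
$\overline{[u_x(w)-u_x(0)]^2}\simeq2\sigma I_2|w|$, so that $\int
J^2\rho=2\sigma I_2$. Then (\ref{sumrule}) gives $\sigma^2I_2$, with no
need for a prescription.

\section{Supersymmetry Breaking before the Larkin Length}\label{s:inst}
Let $R=gR_1$, with $R_1$ fixed and infinitely differentiable, and let
$g\to0$. We choose the unit of $u$ such that
\begin{equation}\label{taylor}
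R(u)=R(0)-\frac{\Delta(0)}2|u|^2+\frac g{4!}|u|^4-\frac g{6!}|u|^6+\dots
\end{equation}
The instanton is a scalar field $\phi$ which realizes
\begin{equation}\label{I}
I=\half\min_{\phi\ne0}\frac{(\phi\cdot K\phi)^2}{\sum_x\phi_x^4}\ .
\end{equation}
It can be normalized such that $\phi>0$ and $K\phi=\phi^3$. Set
\begin{equation}
Q_k=\sum_x\phi_x^k\ ,\qquad L_a=K-a\phi^2\ ,
\end{equation}
so that $I=Q_4/2$. The $\Omega\times\Omega$ matrix $L_1$ is
non-negative, with the single zero mode $\phi$, and $L_{1/3}$ is
positive.

We assume that $\det L_3\ne0$ for every instanton. The computation
below shows that they are then isolated, hence finite in number. On
any given lattice the assumption holds for small $m$, where
$\phi^2=O(m^2)$ lies below the gap of $-\nabla^2$. It also holds for
large $m$, where $L_3/m^2\to1-3\delta_{xx_0}$. Define
\begin{equation}\label{P}\fl
P_\phi=\frac{(Q_2/g)^{N/2-2}}{\Gamma(N/2)}\;
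\frac{(\detp L_1)^{2-N/2}\,(\det L_{1/3})^{3(N-1)/2}}
{|\det L_3|^{1/2}\,(\det K)^N}\;\rme^{-I/g}\ ,\qquad
P=\sum_\phi P_\phi\ ,
\end{equation}
where the prime omits the zero mode. Below, $\rmd\bn$ is the uniform
probability measure on unit vectors $\bn\in\mathbb{R}^N$.

\begin{result}\label{r2}
On a fixed lattice, the following hold as $g\to0$.

\noindent{\rm(a)} The probability that $\cH_0$ has more than one local
minimum is $P\,[1+o(1)]$.

\noindent{\rm(b)} The shocks have the form $v_x\simeq s\,\phi_x\bn$ with
$s>0$, and
\begin{equation}\label{nu}
\rmd\nu\simeq\sum_\phi P_\phi\,\frac{Q_6^{3/2}}{6\sqrt{2\pi}\,g^{5/2}}\,
\exp\Big(\!-\frac{Q_6s^2}{24g}\Big)\,\rmd s\,\rmd\bn\ .
\end{equation}
This means convergence, after normalization, for continuous functions
of $z=v/\sqrt g$ which are $O(z^2)$ at the origin and grow at most
polynomially.

\noindent{\rm(c)} For any fixed vector $a$, with
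$\mu=Q_6^{-1/2}\sum_x\phi_x^3\,a_x\cdot\bn$,
\begin{equation}\label{law}\fl
\overline{\rme^{\rmi a\cdot f/\sqrt g}}=\rme^{-\Delta(0)a^2/2g}
\Big[1+3\sqrt3\sum_\phi P_\phi\int\rmd\bn\;\mu^2\rme^{-\mu^2}+o(P)\Big]\ .
\end{equation}
The 2-point function and the cusp are
\begin{eqnarray}\label{two}\fl
\overline{f^i_xf^k_{x'}}=\delta^{ik}\Big[\Delta(0)\,\delta_{xx'}
-\frac{6\sqrt3\,g}N\sum_\phi P_\phi\,\frac{\phi_x^3\phi_{x'}^3}{Q_6}
+o(gP)\Big]\ ,\\
\label{cuspas}\fl
\lim_{t\to0^+}\frac{\overline{[y(t)-y(0)]^2}}t
=\frac{24\,c_N}{\sqrt{2\pi g}}\Big[\sum_\phi\frac{P_\phi}{\sqrt{Q_6}}
\Big|\sum_x\phi_xe_x\Big|^3+o(P)\Big]\ ,
\end{eqnarray}
where $c_N=\int|n_1|^3\,\rmd\bn=\Gamma(\frac N2)/[\sqrt\pi\,\Gamma(\frac{N+3}2)]$.
\end{result}

The proof first locates the samples which have several minima, and then
counts the minima in these samples.

\step{Where convexity fails} Consider sources $|j|\le1$. If $\cH_j$
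has two stationary points $u\ne u'$, then
\begin{equation}\label{avgH}
\bar Mv=0\ ,\qquad\bar M:=\int_0^1\cH''[u'+\tau v]\,\rmd\tau\ .
\end{equation}
So $V$ belongs to the set $\cal C$ of samples for which $\cH''[z]$
fails to be positive definite at some $|z|\le\varrho$. This set is
closed for the norm $\|\cdot\|_5$.

We use the large-deviation principle for Gaussian measures \cite{DS} in
this norm. The probability of a closed set of samples is at most
$\exp\{-[\min\half\|b\|^2+o(1)]/g\}$, and the reverse bound holds for
open sets. Here $b$ runs over the set, and $\|b\|^2=\sum_x\|b_x\|^2$ is
the Cameron--Martin norm for the covariance $R_1$. Its balls are
compact.

By (\ref{taylor}) and the Cauchy--Schwarz inequality,
$|\partial_\bn^2b_x(z_x)|\le\|b_x\|$. If $v\cdot(K+b''[z])v\le0$, then
\begin{equation}\label{CS}
v\cdot Kv\le\sum_x\|b_x\|\,|v_x|^2\le\|b\|\Big(\sum_x|v_x|^4\Big)^{1/2}\ .
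\end{equation}
Replacing $v_x$ by $|v_x|$ does not increase $v\cdot Kv$. Hence
$\half\|b\|^2\ge I$. Equality requires $v\propto\phi\bn$ and
\begin{equation}\label{b}
b_x(u)=-\phi_x^2\,\partial_\bn^2R_1(u-z_x)\ .
\end{equation}
Let $\cal U$ be any open neighbourhood of the compact family (\ref{b})
with $|z|\le\varrho$. Then for some $c>0$ and small $g$,
\begin{equation}\label{ldp}
\Prob({\cal C}\setminus{\cal U})\le\rme^{-(I+c)/g}\ .
\end{equation}

The profile (\ref{b}) determines $\phi$, $\pm\bn$ and $z$. By the
equality case of (\ref{CS}), its Hessian is positive definite at every
$u\ne z$. At $z$ the Hessian is $L_1$ along $\bn$, and $L_{1/3}$ in each
of the $N-1$ other directions. The third derivatives vanish there, and
the fourth derivative along $\phi\bn$ is $Q_6>0$.

Write $v=s\omega$, with $\omega=\phi\bn+\eta$ and
$\sum_x\phi_x\eta_x=0$. Let $\cal K$ be the region $0<s<\delta$,
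$|\eta|<\delta$, taken over all $\phi$ and $\bn$, with $\delta$ small.
If $\cal U$ is small enough, every $V\in\cal U$ has two properties:
\begin{enumerate}
\item Two distinct stationary points lie near $z$, and their difference
is in $\cal K$.
\item If there are several stationary points, there are at most three.
Among three, two are minima and one is a saddle of index one, provided
they are non-degenerate. Two non-degenerate minima of equal energy are
ground states.
\end{enumerate}
Property (i) follows from (\ref{avgH}) by compactness. For (ii),
eliminate the stiff directions near $z$ by the implicit function
theorem. This leaves a potential $U$ of one variable. For (\ref{b}) it
has $U''''=Q_6$ at the centre, since the cubic couplings vanish. By
continuity $U''''>0$ on a fixed interval, and Rolle's theorem gives
(ii).

By (i), shocks with $v\notin\cal K$ occur only for $V\in{\cal
C}\setminus{\cal U}$. Apply Result \ref{r1}(b) to each coordinate
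vector $e$. Each shock has $|v|\le2\varrho$, and the sum of $e\cdot v$
over $0<t<1$ is at most $2\varrho$. H\"older's inequality and
(\ref{ldp}) give, for $p\ge2$,
\begin{equation}\label{bad}
\int_{v\notin\cal K}|v|^p\,\rmd\nu\le
C\;\overline{\varrho^{\,p-1}\,{\bf 1}_{{\cal C}\setminus{\cal U}}}
\le\rme^{-(I+c')/g}\ ,\qquad c'>0\ .
\end{equation}
This part of $\nu$ is negligible.

\step{Counting pairs of minima} A shock solves $\nabla\cH_{te}[u]=0$,
$\nabla\cH_{te}[u']=0$ and $\cH_{te}[u]=\cH_{te}[u']$. In the unknowns
$(u,u',t)$, the Jacobian of this system is $|e\cdot v\,\det M_+\det
M_-|$, where $M_\pm$ are the two Hessians. Translate the disorder by the
midpoint $\bar u=(u+u')/2$, and define
\begin{eqnarray}
A_x&=&(Kv)_x+\nabla V_x(v_x/2)-\nabla V_x(-v_x/2)\ ,\nonumber\\
\bar F_x&=&\half\,[\nabla V_x(v_x/2)+\nabla V_x(-v_x/2)]\ ,\\
B&=&\sum_x\,[V_x(v_x/2)-V_x(-v_x/2)-v_x\cdot\bar F_x]\ .\nonumber
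\end{eqnarray}
A linear change of unit determinant brings the system to $A=0$, $B=0$
and $K\bar u+\bar F=te$.

For $v\in\cal K$ all $v_x\ne0$, so $(A,B,\bar F)$ is a non-degenerate
Gaussian vector and the Kac--Rice formula \cite{AW} applies. The vector
$A$ depends on the even part of $V$, and $(B,\bar F)$ on the odd part,
so they are independent. The integral over $\bar u$ gives $(\det
K)^{-N}$. The factor $e\cdot v$ is the one in Result \ref{r1}(b). Thus
\begin{equation}\label{KR}
\frac{\rmd\nu}{\rmd v}=\frac{p_A(0)\,p_B(0)}{(\det K)^N}\;
\mathbb{E}\,[\,\det M_+\det M_-\,{\bf 1}_{\mathrm{gs}}\,|\,A=0,\,B=0\,]\ .
\end{equation}
Here $p_A$ and $p_B$ are probability densities, and ${\bf
1}_{\mathrm{gs}}$ requires $\pm v/2$ to be ground states for the source
$\bar F$. Under $\nu$, the midpoint is $-G\bar F$.

By (\ref{taylor}), the variance of $A_x$ is
$g|v_x|^2[1-|v_x|^2/12+O(v_x^4)]$ along $v_x$. In each transverse
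direction it is $\frac g3|v_x|^2[1+O(v_x^2)]$. Therefore
\begin{eqnarray}\label{pA}\fl
p_A(0)=\frac{3^{\Omega(N-1)/2}\,[1+O(s^2)]}
{(2\pi gs^2)^{N\Omega/2}\prod_x|\omega_x|^N}\,
\exp\Big(\!-\frac{S(\omega)}g-\frac{s^2}{24g}\,[Q_6+O(|\eta|+s^2)]\Big)\ ,\\
\fl S(\omega)=\half\sum_x
\frac{(K\omega)_{x\parallel}^2+3\,(K\omega)_{x\perp}^2}{|\omega_x|^2}\ ,
\end{eqnarray}
where $\parallel$ and $\perp$ refer to the direction of $\omega_x$. The
Cauchy--Schwarz inequality gives $S\ge I$, with equality in $\cal K$
only at $\eta=0$. To leading order $B=-\frac1{12}\sum_x(v_x\cdot\nabla)^3V_x(0)$,
whence
\begin{equation}\label{pB}
p_B(0)=\frac{12\,[1+O(|\eta|+s^2)]}{s^3\sqrt{2\pi gQ_6}}\ .
\end{equation}

Consider now the conditioned disorder. Divided by $s$ and $s^3$, the
two conditions have non-degenerate limits as $s\to0$. The conditioned
field is therefore an even deterministic profile, continuous in
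$(s,\omega)$, plus $\sqrt g$ times a centred Gaussian field whose norm
has bounded moments. As $s,\eta\to0$, the profile tends to (\ref{b})
with $z=0$.

We also need the soft eigenvalue of $M_\pm$. The energy along the
chord, $E(\tau)=\cH_{\bar F}[\tau v]$, has equal values and zero slopes
at $\tau=\pm\half$. Hermite interpolation gives
$E''(\pm\half)=E''''(\tau_\pm)/12$ at some intermediate points
$\tau_\pm$. Hence $v\cdot M_\pm v\simeq s^4Q_6/12$. Moreover $\bar
Mv=A=0$, and $\|M_\pm-\bar M\|=O(s\sqrt g+s^2)$ because the mean profile
is even. The coupling between $v$ and the stiff directions thus
contributes only $o(s^2)$ to the determinants. As $g,s,\eta\to0$,
\begin{equation}\label{detM}
\det M_\pm\simeq\frac{s^2Q_6}{12\,Q_2}\,D\ ,\qquad
D:=\detp L_1\,(\det L_{1/3})^{N-1}\ ,
\end{equation}
in probability, and the moments of $s^{-2}\det M_\pm$ are bounded
uniformly on $\cal K$. With probability tending to one, both points are
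non-degenerate minima and $V\in\cal U$. By (ii), ${\bf
1}_{\mathrm{gs}}\to1$.

\step{The saddle point} Expand $S$ to second order in $\eta$, using
$K\omega=\phi^2\omega+L_1\eta$. With $\parallel$ and $\perp$ now
referring to $\bn$,
\begin{eqnarray}
S=I+\half\,\eta_\parallel\cdot H_3\,\eta_\parallel
+\frac32\,\eta_\perp\cdot H_{1/3}\,\eta_\perp+O(\eta^3)\ ,\\
H_a:=L_1\phi^{-2}L_1+(1-a)L_1=L_1\phi^{-2}L_a\ .\nonumber
\end{eqnarray}
To find $\detp H_a$, replace the first factor $L_1$ by
$L_1+\epsilon\,\phi\phi^{\mathsf T}/Q_2$ and compare the terms of order
$\epsilon$. Since $L_a\phi=(1-a)\phi^3$,
\begin{equation}
\detp H_a=\frac{\detp L_1\,\det L_a}{(1-a)\prod_x\phi_x^2}\ .
\end{equation}
Both quadratic forms are non-negative because $S\ge I$, and they are
non-degenerate on $\phi^\perp$ by this formula. The volume element is
$\rmd v=|S^{N-1}|\,Q_2^{N/2}s^{N\Omega-1}\rmd s\,\rmd\bn\,\rmd\eta$,
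with $|S^{N-1}|=2\pi^{N/2}/\Gamma(N/2)$. The Gaussian integral over
$\eta$ gives
\begin{equation}\label{X}\fl
X_\phi:=\frac{|S^{N-1}|\,Q_2^{N/2}D^2}{(\det K)^N}
\int\frac{3^{\Omega(N-1)/2}\,\rme^{-S/g}\,\rmd\eta}
{(2\pi g)^{N\Omega/2}\prod_x\phi_x^N}
\simeq2\Big(\frac{Q_2}g\Big)^2P_\phi\ .
\end{equation}
In (\ref{KR}) the powers of $s$ cancel, and we are left with
\begin{equation}
\rmd\nu\simeq\sum_\phi X_\phi\,\frac{12}{\sqrt{2\pi gQ_6}}
\Big(\frac{Q_6}{12Q_2}\Big)^2\rme^{-Q_6s^2/24g}\,\rmd s\,\rmd\bn\ .
\end{equation}
This is (\ref{nu}). For small $\delta$, the integrand on $\cal K$ is
bounded by a Gaussian in $s/\sqrt g$ and $\eta/\sqrt g$. Dominated
convergence and (\ref{bad}) prove (b).

We obtain the midpoint at the same time. In the limit, $\bar F$ is
$\nabla V(0)$ conditioned on $\sum_x\phi_x^3\partial_\bn^3V_x(0)=0$.
Thus $a\cdot K\bar u/\sqrt g$ is asymptotically a centred Gaussian,
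independent of $s$, with variance
\begin{equation}\label{mid}
\Delta(0)\,a^2/g-\mu^2\ .
\end{equation}

\step{The probability of a second minimum} At $j=0$ all stationary
points are almost surely non-degenerate, by Sard's theorem and tilt
symmetry. Their signs add up to one, so their number is odd. Let ${\cal
N}$ count the saddles of index one. By (ii), for $V\in\cal U$ there is a
second minimum exactly when ${\cal N}=1$, and otherwise ${\cal N}=0$.
With $M=K+V''[0]$, the Kac--Rice formula gives
\begin{equation}\label{N1}
\overline{\cal N}=(\det K)^{-N}\;
\overline{|\det M|\;{\bf 1}(M\mbox{ has index one})}\ .
\end{equation}
Up to terms of order $\rme^{-(I+c)/g}$, the large-deviation bound
restricts this average to $V$ near (\ref{b}) with $z=0$. The stationary
point is then at the small displacement $-G\nabla V(0)$, so the
untranslated sample is also in $\cal U$. Together with (\ref{ldp}), this
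shows that the probability in (a) equals $\overline{\cal N}$ up to such
terms.

Let $-\lambda$ be the negative eigenvalue of $M$, with eigenvector
$\pm\omega$. We count the solutions of $(M+\lambda)\omega=0$ by the
Kac--Rice formula once more. The density is $s^{N\Omega}p_A(0)$ at
$s=0$, with $K$ replaced by $K+\lambda$. This changes $S$ by
$\lambda[Q_2+O(|\eta|+\lambda)]$. The Jacobian tends to $D$, and $|\det
M|\simeq\lambda D$. The two signs of $\omega$ give a factor $\half$.
Hence
\begin{equation}
\overline{\cal N}\simeq\sum_\phi\frac{X_\phi}2\int_0^\infty\lambda\,
\rme^{-\lambda Q_2/g}\,\rmd\lambda\simeq P\ ,
\end{equation}
which proves (a).

\step{Observables} We have $h(v)_x\simeq\frac g6s^3\phi_x^3\bn$,
$|h(v)|\le Cg|v|^3$ and $(Kv)_x\simeq s\phi_x^3\bn$. Inserting (\ref{nu})
into (\ref{ff}) and (\ref{cusp}) gives (\ref{two}) and (\ref{cuspas}).

For (\ref{law}), take $e=Ka/\sqrt g$ and
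$\chi(\theta)=\overline{\rme^{\rmi\theta y}}$. Contracting (\ref{ward})
with $e$,
\begin{equation}\fl
\chi'(\theta)+\theta\,\frac{\Delta(0)a^2}g\,\chi(\theta)
=\frac1{\sqrt g}\int a\cdot h(v)\,\rme^{\rmi\theta e\cdot\bar u}
\sin\Big(\frac{\theta\,e\cdot v}2\Big)\,\rmd\nu\ .
\end{equation}
Put $s=z\sqrt{12g/Q_6}$, so that $e\cdot v/2\simeq\sqrt3\,\mu z$. For a
standard Gaussian $z$, the mean of $z^3\sin kz$ is
$(3k-k^3)\rme^{-k^2/2}$. With (\ref{nu}) and (\ref{mid}), the right-hand
side becomes
\begin{equation}
\rme^{-\theta^2\Delta(0)a^2/2g}\;3\sqrt3\sum_\phi P_\phi\int\rmd\bn\;
\partial_\theta\big[\theta^2\mu^2\rme^{-\theta^2\mu^2}\big]+o(P)\ .
\end{equation}
Integration from $\theta=0$ to 1 completes the proof of (c).
\hfill$\square$

\section{Large Systems and the Continuum Limit}\label{s:large}
Result \ref{r2} holds on a fixed lattice. A large sample contains many
instantons, and one may ask whether they can act together at a lower
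cost. For $N=1$ we show that they cannot.

\begin{result}\label{r3}
Let $N=1$, fix $m>0$ and $d\ge1$, and take a periodic cubic lattice of
side $L$. Let $I_\infty$ be the infimum (\ref{I}) on $\mathbb{Z}^d$. As
$g\to0$, uniformly in $L\ge g^{-3}$,
\begin{equation}\fl
\Delta(0)-\Delta_m(0)=\rme^{-[I_\infty+o(1)]/g}\ ,\qquad
\frac2{m^4}\,|\Delta_m'(0^+)|\ge\int J^2\rho(\rmd J)
=\rme^{-[I_\infty+o(1)]/g}\ .
\end{equation}
No assumption on $L_3$ is needed.
\end{result}

The inequality follows from (\ref{cusp}), since all $v_x\ge0$ in a
shock. In (\ref{sumrule}) the inner integral is $h(J)$, which is
positive, increasing and at most $CJ^2$. It is therefore enough to bound
$\int J^2\rho$ from above and $\rho(J>\epsilon)$ from below.

Let $Y_x=\sup_u|V_x'(u)|(1+|u|)^{-1/2}$, so that
$|V'_x(u)|\le\half m^2(1+|u|)+Y_x^2/2m^2$. Iterating $u=w-GV'(u)$ gives,
for $|w|\le1$,
\begin{equation}\label{apriori}\fl
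|u_x|\le Z_x:=3+\sum_{x'}k_{xx'}Y_{x'}^2\ ,\qquad k_{xx'}\ge0\ ,\qquad
\sum_{x'}k_{xx'}=m^{-4}\ .
\end{equation}
By Jensen's inequality, $\Prob(Z_x>z)\le C\rme^{-c(z-3)/g}$, uniformly
in $L$.

\step{Upper bound} Let $\cal B$ be a cube of side $\ell\approx g^{-2}$
around the origin. Fix a large $z$, and set $W_x=\sup_{|u|\le
z}|V_x''(u)|$. Consider
\begin{equation}
\Theta=\sup_\psi\frac{\sum_xW_x\psi_x^2}{\psi\cdot K\psi}\ ,
\end{equation}
with $\psi$ supported in $\cal B$. This is the supremum of a centred
Gaussian family with variances at most $g/2I_\infty$. Its mean is
$O(\sqrt{g\ln\ell})$. The Borell--TIS inequality \cite{AT} gives
$\Prob(\Theta>1-\delta)\le\rme^{-(1-2\delta)^2I_\infty/g}$ for small
$g$. For large $z$, the probability that $Z_x>z$ somewhere in $\cal B$
or on its boundary is smaller still.

Outside these two events, $K-W\ge\delta m^2$ on $\cal B$, and every
shock $v\ge0$ obeys $(K-W)v\le0$ there. The inverse of $K-W$ on $\cal B$
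has non-negative entries, which decay exponentially with distance
\cite{CT}. Hence $v_0\le C\rme^{-c\ell}$. In every sample, the jumps of
$u_0$ for $0<w<1$ add up to at most $2Z_0$. H\"older's inequality now
gives $\int J^2\rho\le\rme^{-[I_\infty-O(\delta)]/g}$.

\step{Lower bound} Choose $\psi$ with finite support $\cal B$, nearly
optimal in (\ref{I}). Put $b_x=-c\,\psi_x^2R_1''$, with $c$ slightly
above $\psi\cdot K\psi/\sum_x\psi_x^4$, so that
$\half\|b\|^2<I_\infty+\delta$.

At $w=0$, the energy on $\mathbb{Z}^d$ with potential $b$ is even, and
$u=0$ is unstable. If $u$ is a minimizer, so is $|u|$. The equation of
motion shows that $|u|$ cannot vanish at one site without vanishing
everywhere. A change of sign would cost elastic energy, so each
minimizer is strictly positive or strictly negative. The displacement
$w$ couples to $u$ with positive coefficients. By compactness, there are
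a site $x\in\cal B$ and $\epsilon,w_0>0$ with the following property.
All near-minimizers have $|u_x|>\epsilon$ for $|w|\le w_0$, and $u_x$
has the sign of $w$ at $w=\pm w_0$.

With probability at least $\rme^{-(I_\infty+2\delta)/g}$, the disorder
on $\cal B$ lies in any prescribed neighbourhood of $b$. The disorder
outside $\cal B$ is independent of this event. Minimizing over the
outside sites, it adds a term to the energy of $u|_{\cal B}$. The
gradient of this term is a sum of the forces $V'_{x'}(u_{x'})$ with
exponentially decaying weights. The bound (\ref{apriori}), applied
with boundary values on $\cal B$, shows that it is $O(\sqrt g)$ in
probability, uniformly in $L$ and for bounded $u|_{\cal B}$.

The ground state on $\cal B$ is thus a near-minimizer of the problem
with potential $b$. So $u_x(w)$ jumps across $[-\epsilon,\epsilon]$ for
some $|w|\le w_0$, and $\rho(J>\epsilon)\ge\rme^{-(I_\infty+3\delta)/g}$.
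\hfill$\square$

\medskip
We turn to the continuum, for $d<4$ and $gm^{d-4}\ll1$. From here on we
use the dilute-instanton calculus, without error bounds. Now $\phi$ is
the positive radial solution of $-\nabla^2\phi+m^2\phi=\phi^3$, and
$I\propto m^{4-d}$.

The operator $L_3$ has $d$ translational zero modes $\partial_i\phi$,
which obey $L_1\partial_i\phi=2\phi^2\partial_i\phi$. If their
eigenvalue is lifted to $\epsilon$, a translation by $x_0$ therefore
adds $\epsilon\,x_0^2\int(\partial_1\phi)^2=\epsilon\,x_0^2I/2$ to $S$.
Each factor $\epsilon^{-1/2}$ in (\ref{P}) is thus replaced by
$\sqrt{I/2\pi g}$ times the integral over one coordinate of the centre.
The density of instantons is
\begin{equation}\label{p}\fl
p=\frac{(Q_2/g)^{N/2-2}}{\Gamma(N/2)}\Big(\frac I{2\pi g}\Big)^{d/2}
\frac{(\detp L_1)^{2-N/2}\,(\det L_{1/3})^{3(N-1)/2}}
{|\detp L_3|^{1/2}\,(\det K)^N}\;\rme^{-I/g}\ .
\end{equation}
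Since $m^2Q_1=Q_3$, equations (\ref{two}) and (\ref{cuspas}) give
\begin{equation}\label{cont}\fl
\Delta(0)-\Delta_m(0)\simeq\frac{6\sqrt3\,g}N\,\frac{Q_3^2}{Q_6}\,p\ ,\qquad
-\Delta_m'(0^+)\simeq\frac{12\,c_N\,Q_3^3}{\sqrt{2\pi gQ_6}}\,p\ .
\end{equation}

Equation (\ref{p}) can be checked in two ways. First, expand the
logarithm of the determinants in powers of $G\phi^2$. The coefficients
of $-{\mathrm{tr}}\,G\phi^2$ and of $-\half{\mathrm{tr}}(G\phi^2)^2$ are
\begin{equation}\fl
2-\frac N2+\frac{N-1}2-\frac32=0\ ,\qquad
2-\frac N2+\frac{N-1}6-\frac92=-\frac{N+8}3\ .
\end{equation}
The tadpole cancels, so that (\ref{p}) is ultraviolet finite for $d<4$.
Near $d=4$, the divergent part of ${\mathrm{tr}}(G\phi^2)^2$ is
$I_2Q_4=2I_2I$. It turns $\rme^{-I/g}$ into $\rme^{-I/g_m}$, with
precisely the coupling (\ref{flow}).

Second, for $d=1$ we have $\phi=\sqrt2\,m/\cosh mx$, and
\begin{equation}\fl
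Q_2=4m\ ,\qquad Q_3=\sqrt2\,\pi m^2\ ,\qquad Q_6=\frac{128}{15}m^5\ ,
\qquad I=\frac83m^3\ .
\end{equation}
The operators $L_a$ are of P\"oschl--Teller type. Relative to $\det K$,
their determinants are $\detp L_1=1/4m^2$, $|\detp L_3|=1/12m^2$ and
$\det L_{1/3}=\kappa$. Here $\kappa=\frac3{2\pi}\sin\pi l$, with
$l(l+1)=\frac23$. This gives
\begin{equation}
p=\frac{m\,\kappa^{3(N-1)/2}}{\sqrt\pi\,\Gamma(N/2)}
\Big(\frac{16m^3}g\Big)^{(N-3)/2}\rme^{-8m^3/3g}\ .
\end{equation}
Each instanton adds two stationary points. For $N=1$, their mean number
should thus grow with the length at the rate $2p=(g/8\pi
m^2)\,\rme^{-8m^3/3g}$. This is the rate found in \cite{FLRT} by a
different method, prefactor included. For the same case, (\ref{cont})
reads
\begin{eqnarray}
\Delta(0)-\Delta_m(0)&\simeq&\frac{45\sqrt3\,\pi}{512}\,\frac{g^2}{m^3}\,
\rme^{-8m^3/3g}\ ,\\
-\Delta_m'(0^+)&\simeq&\frac{3\sqrt{30}\,\pi^{3/2}}{32}\sqrt{gm^3}\;
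\rme^{-8m^3/3g}\ .
\end{eqnarray}

\section{Relation between Supersymmetry Breaking, Shocks, and
Replica-Symmetry Breaking}\label{s:rsb}
In the variational solution \cite{MP}, RSB means that two replicas can
be much further apart than the thermal width $\sqrt T$. Equation
(\ref{drop}) measures this at finite $N$ and finite volume. The
probability of such a separation is $T\nu$ to leading order, so it is
carried by rare samples, as in the droplet picture. By (\ref{cusp}) and
(\ref{ward}), the same measure $\nu$ fixes the cusp and the violation of
every Ward identity (\ref{susy}). The correspondence proposed in
\cite{W} is thus an exact identity for all $N$.

Two other statements of \cite{W} have to be qualified. For Gaussian
disorder at finite $N$, the breaking does not start at the Larkin
length. Results \ref{r2} and \ref{r3} show that it is present at
arbitrarily weak disorder, with an amplitude invisible to the loop
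expansion. Nor can the breaking be absorbed into an effective
supersymmetry with a renormalized $\Delta(0)$, at least in this regime.
The correction (\ref{law}) is non-Gaussian at the very order at which it
changes the 2-point function.

It remains open to prove (\ref{p}) uniformly in the lattice spacing. It
would also be useful to follow (\ref{KR}) to large $N$ at fixed $gN$,
where the sharp transition of \cite{MP,BAK} should emerge.

\section*{References}
\begin{thebibliography}{99}
\bibitem{EL} Efetov K B and Larkin A I 1977 {\it Sov. Phys. JETP} {\bf 45} 1236
\bibitem{PS} Parisi G and Sourlas N 1979 {\it Phys. Rev. Lett.} {\bf 43} 744
\bibitem{W} Wiese K J 2005 {\it J. Phys.: Condens. Matter} {\bf 17} S1889
(cond-mat/0411656)
\bibitem{F} Fisher D S 1986 {\it Phys. Rev. Lett.} {\bf 56} 1964
\bibitem{BF} Balents L and Fisher D S 1993 {\it Phys. Rev.} B {\bf 48} 5949
\bibitem{LD} Le Doussal P 2010 {\it Ann. Phys.} {\bf 325} 49 (arXiv:0809.1192)
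\bibitem{MLW} Middleton A A, Le Doussal P and Wiese K J 2007
{\it Phys. Rev. Lett.} {\bf 98} 155701
\bibitem{Rev} Wiese K J 2022 {\it Rep. Prog. Phys.} {\bf 85} 086502
\bibitem{BBM} Balents L, Bouchaud J-P and M\'ezard M 1996
{\it J. Physique} I {\bf 6} 1007
\bibitem{LW} Le Doussal P and Wiese K J 2009 {\it Phys. Rev.} E {\bf 79} 051106
\bibitem{BLD} Balents L and Le Doussal P 2005 {\it Ann. Phys.} {\bf 315} 213
\bibitem{MP} M\'ezard M and Parisi G 1991 {\it J. Physique} I {\bf 1} 809
\bibitem{LMW} Le Doussal P, M\"uller M and Wiese K J 2008
{\it Phys. Rev.} B {\bf 77} 064203
\bibitem{BABM} Ben Arous G, Bourgade P and McKenna B 2024
{\it Commun. Pure Appl. Math.} {\bf 77} 1302
\bibitem{BAK} Ben Arous G and Kivimae P 2024 The Larkin mass and replica
symmetry breaking in the elastic manifold, arXiv:2410.22601
\bibitem{DEHP} Dembin B, Elboim D, Hadas D and Peled R 2024 Minimal
surfaces in random environment, arXiv:2401.06768
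\bibitem{DEP} Dembin B, Elboim D and Peled R 2025 Minimal surfaces in
strongly correlated random environments, arXiv:2504.10379
\bibitem{FLRT} Fyodorov Y V, Le Doussal P, Rosso A and Texier C 2018
{\it Ann. Phys.} {\bf 397} 1 (arXiv:1703.10066)
\bibitem{Par} Parisi G 2012 Field theory and the physics of disordered
systems, arXiv:1201.5813
\bibitem{Dot} Dotsenko V 2006 Non-perturbative phenomena in the
three-dimensional random field Ising model, cond-mat/0603713
\bibitem{ZL} Zittartz J and Langer J S 1966 {\it Phys. Rev.} {\bf 148} 741
\bibitem{Cardy} Cardy J L 1978 {\it J. Phys.} C {\bf 11} L321
\bibitem{Lip} Lipatov L N 1977 {\it Sov. Phys. JETP} {\bf 45} 216
\bibitem{AT} Adler R J and Taylor J E 2007 {\it Random Fields and Geometry}
(New York: Springer) chapter 2
\bibitem{AAC} Alberti G, Ambrosio L and Cannarsa P 1992
{\it Manuscripta Math.} {\bf 76} 421
\bibitem{DS} Deuschel J-D and Stroock D W 1989 {\it Large Deviations}
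(Boston: Academic Press) section 3.4
\bibitem{AW} Aza\"{\i}s J-M and Wschebor M 2009 {\it Level Sets and Extrema
of Random Processes and Fields} (Hoboken: Wiley) chapter 6
\bibitem{CT} Combes J M and Thomas L 1973 {\it Commun. Math. Phys.} {\bf 34} 251
\end{thebibliography}

\end{document}
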